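# Strict inequalities in continuum percolation by pruning neighbours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franceschetti, Penrose and Rosoman proved three strict inequalities for the finite-range random connection model. The site threshold exceeds the bond threshold, thinning the edges raises the critical intensity, and spreading out the edges lowers it. We give a short proof of all three, based on one identity for deleting neighbours of a Poisson point and one lemma about paths in a graph. A brief supplement removes the finite-range assumption.

## 1. Introduction

Let $d\ge2$. A *connection function* is a map $f:\mathbb R^d\to[0,1]$ that is a nonincreasing function of $|x|$ and satisfies $0<\int f<\infty$. It has *finite range* if its support is bounded. The random connection model $\mathrm{RCM}(\lambda,f)$ is the graph on a Poisson process of intensity $\lambda$ in which each pair $x,y$ is joined independently with probability $f(x-y)$. Write $B_r$ for the closed ball of radius $r$ about the origin and $|B_r|$ for its volume. Gilbert's graph is the case $f=\mathbf 1_{B_1}$.

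There is a critical intensity $\lambda_f$, with $1/\int f\le\lambda_f<\infty$, such that almost surely there is no infinite component if $\lambda<\lambda_f$, and exactly one, denoted $\mathcal C$, if $\lambda>\lambda_f$. See [12] and [10, Chapter 6]. The spreading transformation is $S_pf(x)=p\,f(p^{1/d}x)$.

**Theorem.** *Let $f$ be a connection function.*

1. *If $\lambda>\lambda_f$, then almost surely $p_c^{\rm site}(\mathcal C)>p_c^{\rm bond}(\mathcal C)$.*
2. *If $0<p<1$, then $\lambda_{pf}>\lambda_f$.*
3. *If $0<p<q\le1$, then $\lambda_{S_pf}<\lambda_{S_qf}$. Moreover, $\lambda_f>1/\int f$.*

### Previous work

For finite range, this theorem is due to Franceschetti, Penrose and Rosoman [6, Theorems 2.1–2.4]. They write the proof for $d=2$ and note that it extends to higher dimensions. The weak form of the spreading inequality is in [5]. Part 1 for a large class of deterministic graphs is due to Grimmett and Stacey [7].

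The proof in [6] adapts the enhancement method of Menshikov [11] and Aizenman and Grimmett [1]. It introduces an enhanced and a diminished site model and couples them to bond and mixed percolation. Most of its length goes into exploring the Poisson process in stages and steering two disjoint paths through prescribed small discs, with several geometric cases. An extension to a class of infinite-range functions is announced there as needing lengthy further arguments. Rosoman's thesis [13] treats a wide range of connection functions, also by enhancement. I know of no other proof of the theorem. Bethuelsen and Mönch [2] give a coupling proof of strict monotonicity for long-range percolation on transitive graphs, which is a discrete relative of part 2.

### What is new

The contribution is the proof. Sections 2 and 3 prove all four theorems of [6] together, in every dimension $d\ge2$. They use no enhanced model, dynamic coupling, exploration or steering of paths. The only geometry is the triangle inequality at the midpoint of an edge. Section 4, which is not needed for the results of [6], treats infinite range with no condition on the tail beyond integrability. (A remark in [6] mentions, without proof, a version of part 2 for other functions $g\le f$. I do not address that remark.)

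As in [1, 11], we compare two partial derivatives. Comparing the site and bond derivatives in mixed percolation is a known idea on lattices [3, 8], and Section 3.2 is a continuum form of the lattice argument in [8, Section 2.3]. The new step is the combination of Lemmas 1 and 2.

### Tools

Besides the facts above, we use Russo's formula for finitely many Bernoulli variables and the Mecke formula [9, Chapter 4], in the form [4, (3.1)]. It says that for a random connection model $G$ of intensity $\lambda$ and measurable $h\ge0$,

$$
\mathbb E\sum_{x_1,\dots,x_j\ \text{distinct}}h(G,x_1,\dots,x_j)
=\lambda^j\int\mathbb E\,h(G+x_1+\dots+x_j,\,x_1,\dots,x_j)\,dx_1\cdots dx_j .
$$

The sum is over Poisson points. On the right, the added points receive independent edges by the usual rule.

## 2. Reduction to counting pivotal vertices and edges

Fix $n\ge2$, $\lambda>0$ and $q\in(0,1]$. Form a graph $G$ from $\mathrm{RCM}(\lambda,qf)$ by adding two *terminals*: a vertex $s$ joined to all Poisson points in $B_1$, and a vertex $t$ joined to all Poisson points outside $B_n$. A *point* of $G$ is a non-terminal vertex, and an *inner edge* is an edge between two points. No point is adjacent to both terminals.

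A *crossing* is a self-avoiding path from $s$ to $t$. A vertex or edge is *pivotal* if a crossing exists and every crossing contains it. Put

$$
X=\#\{\text{pivotal points}\},\qquad Y=\#\{\text{pivotal inner edges}\},
$$

and let $\theta_n(\lambda,q)$ be the probability that a crossing exists. As $n\to\infty$, it decreases to the probability $\theta(\lambda,q)$ that an infinite component of $\mathrm{RCM}(\lambda,qf)$ meets $B_1$. This limit is zero for $\lambda<\lambda_{qf}$ and positive for $\lambda>\lambda_{qf}$.

The function $\theta_n$ is $C^1$, and

$$
\lambda\,\partial_\lambda\theta_n=\mathbb EX,\qquad q\,\partial_q\theta_n=\mathbb EY. \tag{1}
$$

Indeed, take $\Lambda>\lambda$ and obtain the model from $\mathrm{RCM}(\Lambda,f)$ by keeping points with probability $\lambda/\Lambda$ and edges with probability $q$. The existence of a crossing depends only on the edges with an end in $B_n$ and on their endpoints. The number of these has finite mean. So (1) follows from Russo's formula, applied conditionally on $\mathrm{RCM}(\Lambda,f)$, and dominated convergence.

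**Proposition.** *For every compact $K\subset(0,\infty)\times(0,1]$ there is $\varepsilon\in(0,1)$ such that, for all $(\lambda,q)\in K$ and all $n\ge2$,*

$$
\varepsilon\,\mathbb EX\le\mathbb EY\le(1-\varepsilon)\,\mathbb EX .
$$

**Proof of the Theorem, given the Proposition.** Fix $p\in(0,1)$ and take $K=[\lambda_f/2,\,2\lambda_f/p]\times[p,1]$. For $\mu\in[\lambda_f/2,2\lambda_f]$ and $a\in[0,1]$, the curve $(\mu q^{-a},q)$, $p\le q\le1$, lies in $K$. Along it, (1) gives

$$
q\frac{d}{dq}\theta_n(\mu q^{-a},q)=\mathbb EY-a\,\mathbb EX .
$$

This is nonnegative for $a=\varepsilon$ and nonpositive for $a=1-\varepsilon$. Comparing the two ends of each curve and letting $n\to\infty$, we get

$$
\theta(\mu p^{-\varepsilon},p)\le\theta(\mu,1)\le\theta(\mu p^{\varepsilon-1},p).
$$

Let $\mu\uparrow\lambda_f$ in the first inequality and $\mu\downarrow\lambda_f$ in the second. This yields $p^{-\varepsilon}\lambda_f\le\lambda_{pf}\le p^{\varepsilon-1}\lambda_f$, and hence

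$$
\lambda_f<\lambda_{pf}<\lambda_f/p. \tag{2}
$$

The first inequality is part 2. The second, applied to the function $qf$ and the factor $p/q$, gives

$$
p\lambda_{pf}<q\lambda_{qf}\qquad(0<p<q\le1). \tag{3}
$$

The map $x\mapsto p^{1/d}x$ takes $\mathrm{RCM}(\lambda,S_pf)$ to $\mathrm{RCM}(\lambda/p,pf)$, so $\lambda_{S_pf}=p\lambda_{pf}$. Thus (3) is the first assertion of part 3. The second follows from $\lambda_f>\lambda_{S_pf}\ge1/\int S_pf=1/\int f$.

For part 1, site and bond percolation with parameter $p$ turn $\mathrm{RCM}(\lambda,f)$ into $\mathrm{RCM}(p\lambda,f)$ and $\mathrm{RCM}(\lambda,pf)$ respectively. By Fubini's theorem, $p_c^{\rm site}(\mathcal C)=\sigma:=\lambda_f/\lambda$ almost surely. By (2), $\sigma\lambda_{\sigma f}<\lambda_f=\sigma\lambda$, so we can choose $p<\sigma$ with $\sigma\lambda_{\sigma f}<p\lambda$. Then (3) gives $\lambda_{pf}<\lambda$. Hence $p_c^{\rm bond}(\mathcal C)\le p<\sigma$ almost surely. ∎

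## 3. Proof of the Proposition for finite range

### 3.1 Pruning

A *pruning at a point $w$* is the deletion of a set $D$, possibly empty, of points adjacent to $w$. Let $m=\lambda q\int f$ be the mean degree of $\mathrm{RCM}(\lambda,qf)$.

**Lemma 1.** *For any measurable property $P$ of a point in a graph,*

$$
\mathbb E\sum_w\#\{\text{prunings at $w$ after which $w$ has }P\}
=e^m\,\mathbb E\,\#\{w:\ w\text{ has $P$ in }G\}.
$$

**Proof.** By the Mecke formula, the prunings with $|D|=j$ contribute

$$
\frac{\lambda^{j+1}}{j!}\int\mathbb P(w\text{ has $P$ in }G+w)\prod_{i=1}^jqf(x_i-w)\,dx_1\cdots dx_j\,dw
=\frac{m^j}{j!}\,\mathbb E\,\#\{w:\ w\text{ has $P$ in }G\}.
$$

Sum over $j\ge0$. ∎

### 3.2 The lower bound

Let $w$ be a pivotal point. A shortest crossing has no chords, so it contains exactly two neighbours of $w$. Prune all the others. Now $w$ is pivotal and has degree two, so both its edges are pivotal, and at least one of them is inner.

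Apply Lemma 1 to the property of being an end of a pivotal inner edge. At most $2Y$ points of $G$ have this property, so

$$
\mathbb EX\le2e^m\,\mathbb EY. \tag{4}
$$

### 3.3 The upper bound

The difference $X-Y$ counts, essentially, the breaks in the chain of pivotal edges. We create such breaks from points that form a triangle with a pivotal edge.

All crossings visit the pivotal vertices in the same order. Indeed, if one crossing visited $u$ before $v$ and another visited $v$ before $u$, then switching from the first to the second at $u$ would avoid $v$. Write this order as $s=v_0,v_1,\dots,v_{X+1}=t$. Every pivotal edge has the form $v_iv_{i+1}$. Call $(v_i,v_{i+1})$ a *gap* if these two vertices are not joined by a pivotal edge.

Call a point $w$ *special* if, for some gap $(u,v)$, either

- $w=u$, or
- $w$ is a common neighbour of $u$ and $v$, and they have at most one other common neighbour.

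Let $Z$ be the number of special points. Then

$$
Z\le6(X-Y). \tag{5}
$$

To see this, note that $X=0$ implies $Y=Z=0$. If $X\ge1$, then $Y\le X-1$, so there are at most $X+1-Y\le2(X-Y)$ gaps. Each gap accounts for at most three special points.

The next lemma is deterministic. We write $\pi[u,v]$ for the segment of a path $\pi$ from $u$ to $v$.

**Lemma 2.** *Let $w$ be a point, and let $\pi$ be a crossing of $G-w$ containing as few neighbours of $w$ as possible, terminals included. List these neighbours as $u_1,\dots,u_k$ in their order along $\pi$. Suppose that $\pi[u_1,u_k]$ contains an edge $e$ that is pivotal in $G-w$. Then at least $k/3$ prunings at $w$ make $w$ special.*

**Proof.** The hypothesis forces $k\ge2$. By the choice of $\pi$,

$$
\text{every walk from $s$ to $t$ in $G-w$ contains at least $k$ distinct neighbours of $w$.} \tag{$*$}
$$

*One pruning.* Delete all neighbours of $w$ that are not on $\pi$, and call the resulting graph $H$. We show that $(u_1,u_k)$ is a gap of $H$ that makes $w$ special.

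Every crossing $\gamma$ of $H$ meets $\{u_1,\dots,u_k\}$. This follows from $(*)$ if $\gamma$ avoids $w$, and otherwise it happens just before $w$. Let $u_i$ be the first of these vertices on $\gamma$. The walk $\gamma[s,u_i]$ followed by $\pi[u_i,t]$ avoids $w$, and the only neighbours of $w$ on it are $u_i,\dots,u_k$. So $i=1$ by $(*)$. Hence $u_1$ is pivotal in $H$, and by symmetry so is $u_k$. The routes $\pi[u_1,u_k]$ and $u_1wu_k$ both extend along $\pi$ to crossings, and they share no edge or interior vertex. So $(u_1,u_k)$ is a gap.

Let $z\ne w$ be a common neighbour of $u_1$ and $u_k$. The walk formed by $\pi[s,u_1]$, $u_1zu_k$ and $\pi[u_k,t]$ lies in $G-w$, so it uses $e$. Thus $e=u_1z$ or $e=zu_k$. In either case $z$ is the unique end of $e$ outside $\{u_1,u_k\}$. So there is at most one such $z$, and $w$ is special in $H$.

*Further prunings.* For $3\le j\le k-1$, delete also the points $u_2,\dots,u_{j-1}$. By $(*)$, every remaining crossing uses $w$. We can still follow $\pi$ to $u_1$, step to $w$, and rejoin $\pi$ at either $u_j$ or $u_k$. These two crossings leave $w$ by different edges. So $w$ is the first vertex of a gap, and is special.

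Altogether we have found $\max(1,k-2)\ge k/3$ distinct prunings. ∎

Let $M(w)$ be the number of pivotal inner edges of $G-w$ with both ends adjacent to $w$. If $M(w)\ge1$, take $\pi$ and $u_1,\dots,u_k$ as in Lemma 2. Each of these edges lies on $\pi$ and has the form $u_iu_{i+1}$. Hence $M(w)\le k$, and at least $M(w)/3$ prunings make $w$ special. The Mecke formula, Lemma 1 and (5) now give

$$
\lambda q^2\,\mathbb E\sum_{xy\ \text{pivotal inner}}\int f(w-x)f(w-y)\,dw
\;=\;\mathbb E\sum_wM(w)\;\le\;3e^m\,\mathbb EZ\;\le\;18e^m\,\mathbb E(X-Y). \tag{6}
$$

So far we have not used the range of $f$. Suppose that $R=\sup\{|x|:f(x)>0\}$ is finite, and let $b>0$ be the value of $f$ at distance $3R/4$. Every inner edge $xy$ has length at most $R$. Any location within $R/4$ of its midpoint is therefore within $3R/4$ of both ends. So each integral in (6) is at least $\kappa:=b^2|B_{R/4}|$. Together with (4), this gives

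$$
\Big(1+\tfrac1{18}\lambda q^2\kappa e^{-m}\Big)\,\mathbb EY\;\le\;\mathbb EX\;\le\;2e^m\,\mathbb EY .
$$

The coefficients are continuous in $(\lambda,q)$ and do not depend on $n$. This proves the Proposition, and hence the Theorem, for every connection function of finite range. ∎

## 4. Supplement: infinite range

Inequalities (4)–(6) hold for every connection function. It remains to prove that $\mathbb EY\le C\,\mathbb E(X-Y)$. Here $C$ denotes constants that are uniform in $n$ and in $(\lambda,q)\in K$.

Choose $r,b>0$ with $f\ge b$ on $B_r$, and orient pivotal edges from $s$ to $t$. Call a pivotal inner edge *short* if its length is at most $r$. Call it *long* if it is not short and is immediately preceded by another pivotal inner edge. Exactly $X-Y$ pivotal points have no incoming pivotal inner edge. With the obvious notation, therefore,

$$
Y\le Y_{\rm short}+Y_{\rm long}+(X-Y). \tag{7}
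$$

For a short edge the integral in (6) is at least $b^2|B_{r/2}|$, so

$$
\mathbb EY_{\rm short}\le C\,\mathbb E(X-Y). \tag{8}
$$

For the long edges, define

$$
L(x,y)=\{w:\ |w-x|\le r,\ |w-y|\le|x-y|\}.
$$

If $|x-y|>r$, this set contains the ball of radius $r/2$ centred on the segment $[x,y]$ at distance $r/2$ from $x$. Let $M'(w)$ count the long edges $xy$ of $G-w$ such that $w\in L(x,y)$ and $w$ is adjacent to $x$. Call a point $w$ a *twig* if it has exactly one neighbour $x$, and $x$ begins a pivotal inner edge $xy$ with $w\in L(x,y)$. Let $T$ be the number of twigs.

Suppose that $M'(w)\ge1$, and let $xy$ be one of the edges it counts. Take $\pi$ and $u_1,\dots,u_k$ as in Lemma 2. Then $M'(w)\le k$, and $x$ is one of the $u_i$.

- If $k\ge2$, then $\pi[u_1,u_k]$ contains one of the two edges of $\pi$ at $x$. Both are pivotal in $G-w$, so at least $M'(w)/3$ prunings make $w$ special.
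- If $k=1$, then pruning all neighbours of $w$ other than $x$ makes $w$ a twig.

By the Mecke formula and Lemma 1,

$$
\lambda qb\,|B_{r/2}|\;\mathbb EY_{\rm long}\le\mathbb E\sum_wM'(w)\le e^m\,(3\,\mathbb EZ+\mathbb ET). \tag{9}
$$

Finally, we claim that

$$
\mathbb ET\le\mathbb EY_{\rm short}. \tag{10}
$$

Fix distinct locations $x,y,w$ with $w\in L(x,y)$, and consider $G+x+y+w$. Let $A$ be the event that $x$ is the only neighbour of $w$ and that $xy$ is a pivotal edge oriented from $x$ to $y$. Let $A'$ be the event that $xw$ and $wy$ are consecutive pivotal edges, in this order. Deleting $xy$ and inserting $wy$ maps $A$ injectively into $A'$.

Put $\alpha=qf(x-y)$ and $\beta=qf(w-y)$. The exchange replaces the probability factor $\alpha(1-\beta)$ by $\beta(1-\alpha)$. Since $f$ is nonincreasing in the distance, $\beta\ge\alpha$, and so $\mathbb P(A)\le\mathbb P(A')$. Integrate over $x$, $y$ and $w\in L(x,y)$, using the Mecke formula. The left side gives $\mathbb ET$. The right side gives at most $\mathbb EY_{\rm short}$, because the short pivotal edge $xw$ determines its successor $wy$. This proves (10).

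Combining (5) with (7)–(10) gives $\mathbb EY\le C\,\mathbb E(X-Y)$. The Proposition and the Theorem therefore hold for every connection function. ∎
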